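\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\gn}{\mathfrak{N}}
\newcommand{\gr}{\mathfrak{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ffi}{\varphi}
\newcommand{\dt}{\,\cdot\,}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}
\title{Radon-Nikodym theorems for arbitrary weights\\ on von Neumann algebras}
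\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Vaes proved that two normal, semifinite and faithful (n.s.f.) weights with
commuting modular groups are related by
$\psi=\ffi_\delta=\ffi(\delta^{1/2}\dt\delta^{1/2})$, with $\delta$ a
strictly positive affiliated operator. We study what remains true without
any hypothesis. For any two n.s.f.\ weights on any von Neumann algebra,
$\psi$ is of the form $\ffi_\delta$ up to an inner automorphism, and it is
exactly of the form $(\ffi_{\delta_1})_{\delta_2}$. Neither the automorphism
nor the second step can be omitted: for a faithful normal state $\ffi$, all
n.s.f.\ weights are of the form $\ffi_\delta$ if and only if the algebra is
finite. A single $\delta$ does suffice whenever the values of the Connes
cocycle commute with each other, a condition strictly weaker than that of
Vaes.
\end{abstract}

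\section*{Introduction}

Let $\ffi$ and $\psi$ be n.s.f.\ weights on a von Neumann algebra $\M$ and
write $u_t=[D\psi:D\ffi]_t$. The theorem of G.K.~Pedersen and M.~Takesaki
\cite{PT} provides a density for $\psi$ with respect to $\ffi$ when $\psi$ is
invariant under $\sigma^\ffi$, that is, when $u_t=\delta^{it}$. S.~Vaes
\cite{V} showed that $\psi=\ffi_\delta=\ffi(\delta^{1/2}\dt\delta^{1/2})$
when $u_t=\lambda^{it^2/2}\delta^{it}$ for strongly commuting, strictly
positive operators $\lambda$ and $\delta$, and that this covers all pairs for
which $\sigma^\ffi$ and $\sigma^\psi$ commute. The relation
$\psi=\ffi_\delta$ has a meaning without any invariance of $\delta$
(definition~\ref{def}), and so one can ask whether every pair of n.s.f.\
weights satisfies it for some $\delta$. We prove four theorems around this
question.

The first one weakens the hypothesis of Vaes. \emph{The unitaries $u_t$
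commute with each other if and only if $\psi=\ffi_\delta$ for a $\delta$
that strongly commutes with all $\sigma_t^\ffi(\delta)$}
(theorem~\ref{thcomm}). The next two have no hypothesis at all. \emph{For
arbitrary $\M$, $\ffi$ and $\psi$ there are a unitary $v\in\M$ and strictly
positive operators $\delta,\delta_1,\delta_2$ affiliated with $\M$ such that}
\[
\psi=\ffi_\delta(v\dt v^*)\qquad\text{\emph{and}}\qquad
\psi=(\ffi_{\delta_1})_{\delta_2}
\]
(theorems~\ref{thinner} and~\ref{thtwo}). The first formula says that
$\psi=\ffi(a\dt a^*)$ for a closed operator $a$ affiliated with $\M$. The
last theorem answers the question above in the negative and shows that both
formulas are optimal. \emph{If $\ffi$ is any faithful normal state, then
every n.s.f.\ weight is of the form $\ffi_\delta$ if and only if $\M$ is
finite} (theorem~\ref{thsharp}).

For bounded functionals it is classical that no commutation is needed. This
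is due to S.~Sakai \cite{Sa} in the dominated case and to M.~Takesaki
\cite[\S15]{T} in general; see also H.~Araki \cite{Ar} and, for uniqueness,
C.F.~Skau \cite{Sk}. Their use of a polar decomposition and a Friedrichs
extension is the model for proposition~\ref{state}. For dominated weights
there is a linear Radon-Nikodym theorem of A.~Van Daele \cite{VD}. Formally,
$\delta^{1/2}$ is the geometric mean of the density of $\psi$ and the inverse
of the density of $\ffi$. F.~Hiai and H.~Kosaki \cite{HK} study such means of
unbounded operators and observe that they can degenerate when domains
intersect trivially. The same phenomenon is behind theorem~\ref{thsharp}.
The left ideal in our definition, and the idea of cutting down $\delta$ by
analytic elements, are taken from \cite{V}, where the former is credited to
J.~Kustermans.

We use the following notations. Put
$\gn_\ffi=\{x\in\M\mid\ffi(x^*x)<\infty\}$. The GNS map $\Lambda_\ffi$ on
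$\gn_\ffi$ is $\sigma$-weak--weak closed. Cores for it are taken in this
topology or, equivalently by convexity, in the $\sigma$-strong*--norm
topology. An operator is \emph{nonsingular} if it is closed, densely defined
and injective with dense range. For a closed, densely defined operator $T$ we
put
\[
c_T=(1+|T|)^{-1},\qquad s_T=Tc_T .
\]
Let $\N$ be the crossed product of $\M$ by a modular group, acting on its
usual Hilbert space $\K$, with dual action $\theta$ and canonical trace
$\tau$. We identify $\M$ with $\N^\theta$, and all affiliated operators act
on $\K$. Let $\Nt$ be the $*$-algebra of $\tau$-measurable operators and
$L^p=\{x\in\Nt\mid\theta_r(x)=e^{-r/p}x\text{ for all }r\}$. We need the
following facts from Haagerup's theory (see \cite{H1}, \cite{H2} and
\cite[Chapters I and II]{Te}).
\begin{itemize}
\item[(H1)] The density of the dual of a normal weight $\chi$ with respect to
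$\tau$ is a lower semicontinuous quadratic form $q_\chi:\K\to[0,\infty]$. We
have $\chi\le\chi'$ if and only if $q_\chi\le q_{\chi'}$, and
$q_{\chi(b\dt b^*)}(\zeta)=q_\chi(b\zeta)$ for $b\in\M$.
\item[(H2)] The weight $\chi$ is semifinite if and only if $q_\chi$ is densely
defined, and then $q_\chi(\zeta)=\|D_\chi^{1/2}\zeta\|^2$. The
\emph{densities} $D_\chi$ are exactly the positive selfadjoint operators $D$
affiliated with $\N$ such that $\theta_r(D)=e^{-r}D$. Faithful weights
correspond to injective densities,
$\sigma_t^\chi=\operatorname{Ad}D_\chi^{it}$ and
$[D\chi':D\chi]_t=D_{\chi'}^{it}D_\chi^{-it}$.
\item[(H3)] A normal semifinite weight is bounded if and only if its density
is in $L^1$. The space $L^2$ is the standard Hilbert space of $\M$. If
$x,y\in L^2$ and $xx^*\le yy^*$, then $x=yw$ for a contraction $w\in\M$.
\end{itemize}
Throughout, $\ffi$ and $\psi$ are n.s.f.\ weights, $A=D_\ffi$ and $B=D_\psi$.
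We say that $f:\R\to\M$ \emph{continues to} $y$ if $f$ has a bounded, weakly
continuous extension to the strip $-\frac12\le\im z\le0$, analytic in the
interior, with value $y$ at $-i/2$. By \cite[Chapter 9]{SZ},
\begin{equation}\label{cont}
\text{if } t\mapsto A^{it}xB^{-it}\text{ continues to }y,\quad\text{then}\quad
yB^{1/2}\subset A^{1/2}x .
\end{equation}

In section 1 we define $\ffi(a\dt a^*)$ and give formulas for this weight and
for its cocycle. Sections 2 and 3 construct derivatives when the cocycle is
commutative and when $\ffi$ is bounded. The four theorems are proved in
section 4, which ends with two examples.

\section{The weight $\ffi(a\dt a^*)$ and its Connes cocycle}

\begin{defin}\label{def}
Let $a$ be a nonsingular operator affiliated with $\M$, and put $c=c_a$,
$s=s_a$. We write $\psi=\ffi(a\dt a^*)$ if the following conditions hold.
\begin{itemize}
\item[\rm(R1)] $\psi(cxc)=\ffi(sxs^*)$ for all $x\in\M^+$.
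\item[\rm(R2)] The weight in {\rm(R1)} is semifinite, $\M c\cap\gn_\psi$ is a
core for $\Lambda_\psi$, and $\M s^*\cap\gn_\ffi$ is a core for
$\Lambda_\ffi$.
\end{itemize}
When $a=\delta^{1/2}$ with $\delta$ strictly positive, we write
$\psi=\ffi_\delta$.
\end{defin}

For $x\in\M$, the operator $xa^*$ is bounded exactly when $x=yc$ with
$y\in\M$, and its closure is then $ys^*$. Hence
\[
\{x\in\M\mid xa^*\text{ is bounded and }\overline{xa^*}\in\gn_\ffi\}
\]
is a core for $\Lambda_\psi$, on which
$x\mapsto\Lambda_\ffi(\overline{xa^*})$ is a GNS map for $\psi$. This is the
recipe of \cite{V}, and we ask it to work in the opposite direction too. We
check in section 2 that the weights of \cite{V} satisfy our definition.

If $a=v|a|$, then $c_{a^{-1}}=sv^*$, $s_{a^{-1}}=cv^*$, $c_{|a^*|}=vcv^*$ and
$s_{|a^*|}=sv^*$. Therefore
\begin{equation}\label{sym}
\psi=\ffi(a\dt a^*)\iff\ffi=\psi(a^{-1}\dt (a^{-1})^*)
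\iff\psi(v^*\dt v)=\ffi_{aa^*}.
\end{equation}
The next proposition shows in particular that $\ffi$ and $a$ determine $\psi$.

\begin{prop}\label{formula}
Let $a$ be nonsingular and affiliated with $\M$, and put
$\E=\D(a)\cap\D(B^{1/2})$. Then $\psi=\ffi(a\dt a^*)$ if and only if
\begin{itemize}
\item[\rm(S1)] $q_\psi(\zeta)=q_\ffi(a\zeta)$ for all $\zeta\in\D(a)$,
\item[\rm(S2)] $\E$ is a core for $a$ and for $B^{1/2}$, and $a\E$ is a core
for $A^{1/2}$.
\end{itemize}
In that case the following formulas hold.
\begin{enumerate}
\item Put $a_n=a(1+|a|/n)^{-1}\in\M$. The weights
$\psi_n:x\mapsto\ffi(a_nxa_n^*)$ are n.s.f., and
$[D\psi_n:D\ffi]_t\to[D\psi:D\ffi]_t$ strongly for all $t\in\R$.
\item There is a net of contractions $e_j\in\M$ such that $e_j\to1$ strong*,
$ae_j\in\M$ and
\[
\psi(x)=\lim_j\ffi\bigl((ae_j)x(ae_j)^*\bigr)\quad\text{for all }x\in\M^+.
\]
\end{enumerate}
\end{prop}

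\begin{proof}
Because $\D(a)=c\K$, (H1) shows that (R1) and (S1) are equivalent. Assume
that they hold. The form of $\psi(c\dt c)$ has domain $(1+|a|)\E$, so this
weight is semifinite if and only if $\E$ is a core for $a$. Assume this as
well. We have $a\E=\D(a^{-1})\cap\D(A^{1/2})$. By symmetry it suffices to
compare the core conditions for $\Lambda_\psi$ and $B^{1/2}$, and to derive
i) and ii) from the latter.

Suppose that $\M c\cap\gn_\psi$ is a core for $\Lambda_\psi$. The closure $S$
of $B^{1/2}|_\E$ is densely defined and affiliated with $\N$, and
$\theta_r(S)=e^{-r/2}S$. So $S^*S=D_\chi$ for a normal weight $\chi$. By (H1)
we have $\chi\ge\psi$ and $\chi(c\dt c)=\psi(c\dt c)$. Thus
$\chi(x^*x)=\psi(x^*x)$ on a core for $\Lambda_\psi$, and lower
semicontinuity of $\chi$ gives $\chi\le\psi$. Hence $\D(S)=\D(B^{1/2})$.

Conversely, suppose that $\E$ is a core for $B^{1/2}$. Put
$c_n=(1+|a|/n)^{-1}$. By (S1) we have $\psi_n=\psi(c_n\dt c_n)$. This weight
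is n.s.f., and its density is $B_n=|B^{1/2}c_n|^2$. Let $P_n$ and $P$ be the
projections onto the graphs of $B^{1/2}c_n$ and $B^{1/2}$. For $\zeta\in\E$,
the vectors $(c_n^{-1}\zeta,B^{1/2}\zeta)$ lie in the range of $P_n$ and tend
to $(\zeta,B^{1/2}\zeta)$. For $\zeta\in\D(B^{1/2})$, the vectors
$(-c_nB^{1/2}\zeta,\zeta)$ lie in the kernel of $P_n$ and tend to
$(-B^{1/2}\zeta,\zeta)$. It follows that $P_n\to P$ strongly. The upper left
entries give $(1+B_n)^{-1}\to(1+B)^{-1}$ strongly. As $B$ is injective,
$B_n^{it}\to B^{it}$ strongly, which is i).

Now define
\[
g_{m,n}=\frac1{m\sqrt\pi}\int e^{-t^2/m^2}B_n^{it}B^{-it}\,dt\in\M,\qquad
e_{m,n}=e^{-1/(4m^2)}\,c_n\,g_{m,n}.
\]
The function $t\mapsto B_n^{it}g_{m,n}B^{-it}$ continues to an element of norm
at most $e^{1/(4m^2)}$. By (\ref{cont}) we get
$q_\psi(e_{m,n}\zeta)\le q_\psi(\zeta)$ for all $\zeta$, that is,
$\psi(e_{m,n}\dt e_{m,n}^*)\le\psi$. For fixed $m$ we have $c_ng_{m,n}\to1$
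strong*. So a net $(e_j)$ of elements $e_{m,n}$ tends to $1$ strong*. By (S1)
and lower semicontinuity,
\[
\ffi\bigl((ae_j)x(ae_j)^*\bigr)=\psi(e_jxe_j^*)\to\psi(x)
\quad\text{for }x\in\M^+,
\]
which is ii). Finally, let $x\in\gn_\psi$. Then $xe_j^*\in\M c\cap\gn_\psi$,
$xe_j^*\to x$ and $\|\Lambda_\psi(xe_j^*)\|\le\|\Lambda_\psi(x)\|$. Since
$\Lambda_\psi$ is closed, $\Lambda_\psi(xe_j^*)\to\Lambda_\psi(x)$ weakly. So
$\M c\cap\gn_\psi$ is a core.
\end{proof}

The following lemma reduces our existence problems to the $\sigma$-finite case.

\begin{lemma}\label{sums}
Let $\A\subset\M$ be a von Neumann subalgebra, globally invariant under
$\sigma^\ffi$ and $\sigma^\psi$. There are projections $p_j\in\A$ with sum
$1$, fixed by both groups, such that every $p_j\A p_j$ is $\sigma$-finite.

If projections $p_j$ with sum $1$ are fixed by both groups, and the
restrictions of the weights to $p_j\M p_j$ satisfy
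$\psi_j=\ffi_j(a_j\dt a_j^*)$, then $\psi=\ffi(a\dt a^*)$ with
$a=\bigoplus_ja_j$.
\end{lemma}

\begin{proof}
The automorphisms $\sigma_r^\ffi,\sigma_r^\psi$ with $r\in\mathbb Q$ generate
a countable group. The supremum of the orbit of a $\sigma$-finite projection
of $\A$ under this group is $\sigma$-finite in $\A$, and by continuity it is
fixed by both modular groups. Zorn's lemma gives the first statement. For the
second one, $p_j\N p_j$ is the crossed product of $p_j\M p_j$, the densities
of $\ffi_j$ and $\psi_j$ are $Ap_j$ and $Bp_j$, and (S1) and (S2) pass to
direct sums.
\end{proof}

\section{The construction of $\delta$ from a commutative cocycle}

In this section we assume that all $u_t=B^{it}A^{-it}$ belong to an abelian
von Neumann subalgebra $\A\subset\M$ which is globally invariant under
$\sigma^\ffi$. Both modular groups then restrict to the same flow $\alpha$ on
$\A$. If the $u_t$ commute with each other, they generate such a subalgebra,
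because $\sigma_r^\ffi(u_t)=u_r^*u_{r+t}$.

\begin{lemma}\label{crit}
Let $h$ be strictly positive and affiliated with $\A$, let $w\in\A$ be
unitary, and let $e_n,f_n\in\A$ tend strongly to $1$. Suppose that for all $n$
and all $k\in\{-1,0,1\}$ we have $h^ke_n\in\A$, and that
$t\mapsto\alpha_t(h^ke_n)u_t^{-k}$ continues to $w^kf_n$. Then
$\psi=\ffi_{h^2}$.
\end{lemma}

\begin{proof}
From (\ref{cont}) we obtain
\begin{align*}
f_nA^{1/2}&\subset A^{1/2}e_n, & wf_nB^{1/2}&\subset A^{1/2}(he_n),\\
f_nB^{1/2}&\subset B^{1/2}e_n, & w^*f_nA^{1/2}&\subset B^{1/2}(h^{-1}e_n).
\end{align*}
For $\zeta\in\E=\D(h)\cap\D(B^{1/2})$ this gives
$A^{1/2}e_nh\zeta=wf_nB^{1/2}\zeta$. Letting $n\to\infty$, we find
$h\zeta\in\D(A^{1/2})$ and $A^{1/2}h\zeta=wB^{1/2}\zeta$. In the same way
$h^{-1}$ maps $\D(h^{-1})\cap\D(A^{1/2})$ into $\D(B^{1/2})$. This proves (S1).

We have $e_n\D(B^{1/2})\subset\E$ and $e_n\D(A^{1/2})\subset h\E$. By the
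inclusions on the left, $\E$ and $h\E$ are cores for $B^{1/2}$ and $A^{1/2}$.
The closure of $\E$ in the graph norm of $h$ contains every $e_n\K$, so $\E$
is a core for $h$ as well.
\end{proof}

Suppose for a moment that $\psi$ is the weight constructed in \cite{V} from
$\delta$ and $\lambda$, so that $u_t=\lambda^{it^2/2}\delta^{it}$. Let $\A$ be
generated by $\lambda$ and $\delta$, let $h=\delta^{1/2}$, and let $e_n$ be
the elements of \cite[Definition 1.1]{V}. By \cite[Lemma 1.2]{V}, the required
continuations are
$z\mapsto\lambda^{k(z-iz^2)/2}\delta^{k(1/2-iz)}\sigma_z^\ffi(e_n)$, and
lemma~\ref{crit} applies with $w=\lambda^{-i/8}$ and
$f_n=\sigma^\ffi_{-i/2}(e_n)$. So our notation $\ffi_\delta$ extends that of
\cite{V}.

To find $h$ in general, we work on the orbits of $\alpha$. Suppose that $\A$
has separable predual. By \cite{Ma} we can write $\A=L^\infty(X,\mu)$ and
$\alpha_t(f)(\omega)=f(\omega+t)$, where $(t,\omega)\mapsto\omega+t$ is a
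Borel action of $\R$ on a standard Borel space and $\mu$ is a quasi-invariant
probability measure. By \cite[Theorem B.9]{Z} we can represent $u_t$ by a
Borel function $u:\R\times X\to\mathbb T$ satisfying
$u(r+t,\omega)=u(r,\omega)u(t,\omega+r)$ everywhere.

\begin{lemma}\label{log}
There are a Borel function $\gamma:\R\times X\to\R$ and an invariant Borel
function $C:X\to[0,\infty)$ such that $u=e^{i\gamma}$,
\[
\gamma(r+t,\omega)=\gamma(r,\omega)+\gamma(t,\omega+r)
\quad\text{and}\quad|\gamma(t,\omega)|\le C(\omega)(1+|t|).
\]
\end{lemma}

\begin{proof}
On the Borel set of fixed points, $u(\dt,\omega)$ is a character of $\R$, and
we take $\gamma$ linear in $t$. So assume that there are no fixed points. By
\cite{K} there are a Borel set $Y$ meeting every orbit and an $\varepsilon>0$
such that $\omega,\omega+t\in Y$ and $|t|<\varepsilon$ imply
$\omega+t=\omega$. Let $d(\omega)>0$ be the minimum of $\varepsilon$ and the
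period of $\omega$, which is infinite on free orbits. The set
$Z_\omega=\{t\mid\omega+t\in Y\}$ is nonempty, and its points are at least
$d(\omega)$ apart. Let $\nu(\omega)$ be its point closest to $0$, the smaller
one in case of a tie. Put $\beta(\omega)=\Arg u(\nu(\omega),\omega)$, with
$\Arg$ taking values in $(-\pi,\pi]$. For consecutive points $t_0<\dots<t_m$
of $Z_\omega$, $m\ge0$, put
\[
\kappa_\omega(t_0,t_m)=-\kappa_\omega(t_m,t_0)
=\sum_{j=0}^{m-1}\Arg u(t_{j+1}-t_j,\omega+t_j),
\]
and define
\[
\gamma(t,\omega)=\beta(\omega)
+\kappa_\omega\bigl(\nu(\omega),t+\nu(\omega+t)\bigr)-\beta(\omega+t).
\]
All these functions are Borel by the Lusin-Novikov theorem, and
$e^{i\gamma}=u$. The cocycle identity holds because $\kappa_\omega$ is
additive and $\kappa_{\omega+r}(t,t')=\kappa_\omega(r+t,r+t')$. Every point of
$Z_\omega$ strictly between $\nu(\omega)$ and $t+\nu(\omega+t)$ lies between
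$0$ and $t$. Hence $|\gamma(t,\omega)|\le\pi(4+|t|/d(\omega))$.
\end{proof}

We now carry out, on every orbit, the classical construction of an outer
function with prescribed argument.

\begin{prop}\label{abelian}
If the $u_t$ commute with each other, then $\psi=\ffi_\delta$ for a strictly
positive $\delta$ affiliated with the von Neumann algebra $\A$ they generate.
\end{prop}

\begin{proof}
By lemma~\ref{sums} we may assume that $\A$ is $\sigma$-finite. Being
countably generated, it then has separable predual. Take $\gamma$ and $C$ as
in lemma~\ref{log}. For $-1<\im z<0$ define the analytic functions
\[
F_\omega(z)=\int\frac{\gamma(t,\omega)}{i\sinh\pi(z-t)}\,dt,\qquad
E_\omega(z)=\frac1{\sqrt\pi}\int e^{-(z-t)^2}\gamma(t,\omega)\,dt,
\]
and $W_\omega=F_\omega-E_\omega$. The function $E_\omega$ is in fact entire.
Both kernels have integral $1$, so
\begin{equation}\label{equiv}
F_{\omega+r}(z)=F_\omega(z+r)-\gamma(r,\omega),
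\end{equation}
the same holds for $E$, and $W_{\omega+r}(z)=W_\omega(z+r)$. Further,
\[
\re\frac1{i\sinh\pi(r-iy)}
=\frac{\cosh\pi r\,\sin\pi y}{\sinh^2\pi r+\sin^2\pi y}\qquad(0<y<1)
\]
is the sum of the Poisson kernels of the two edges of the strip. It is a
probability density in $r$ whose first absolute moment is bounded in $y$, as
the substitution $\sinh\pi r=x\sin\pi y$ shows. Estimating at $z=-iy$ and
using the translation formulas, we obtain an absolute constant $C_0$ such that
on the whole strip
\begin{equation}\label{bounds}
|\re W_\omega(z)|\le C_0C(\omega),\qquad|\im E_\omega(z)|\le C_0C(\omega).
\end{equation}

Fix $\omega$. The analytic function $\exp W_\omega$ is bounded and bounded
away from $0$. By Fatou's theorem $W_\omega(t-iy)$, and hence
$F_\omega(t-iy)$, has a finite limit as $y\downarrow0$ for almost every $t$.
Also $\re F_\omega(t-iy)\to\gamma(t,\omega)$ for almost every $t$. By
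(\ref{equiv}), Fubini's theorem and quasi-invariance of $\mu$, there is a real
Borel function $\ell$ such that
\[
\lim_{y\downarrow0}F_\omega(-iy)=i\ell(\omega)
\quad\text{for almost every }\omega .
\]
Put $h=e^\ell$ and $w(\omega)=\exp(-iF_\omega(-i/2))$. Then $w$ is unitary,
since the kernel at $z=-i/2$ is the real function $1/\cosh\pi t$.

For $k\in\{-1,0,1\}$ define
\[
\Phi_{n,k}(z)(\omega)=1_{\{C\le n\}}(\omega)\,
\exp\bigl(n^{-2}W_\omega(z)^2-ikF_\omega(z)\bigr).
\]
By (\ref{bounds}) its modulus is at most
\[
\exp\bigl(C_0^2-n^{-2}(\im W_\omega(z))^2+k\im W_\omega(z)+|k|C_0n\bigr).
\]
So $\Phi_{n,k}$ is a bounded analytic function with values in $\A$, and for
$k=0$ the bound does not depend on $n$. Put
$e_n=\lim_{y\downarrow0}\Phi_{n,0}(-iy)$ and $f_n=\Phi_{n,0}(-i/2)$. Both
sequences tend to $1$ boundedly almost everywhere, hence strongly. We have
\[
\lim_{y\downarrow0}\Phi_{n,k}(-iy)=h^ke_n\ \text{ strongly},\qquad
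\Phi_{n,k}(-i/2)=w^kf_n,
\]
and (\ref{equiv}) gives $\Phi_{n,k}(z+t)=\alpha_t(\Phi_{n,k}(z))u_t^{-k}$.
Thus $\Phi_{n,k}$ extends strongly continuously to the real line, with values
$\alpha_t(h^ke_n)u_t^{-k}$. Lemma~\ref{crit} yields $\psi=\ffi_{h^2}$.
\end{proof}

\section{The construction of $\delta$ when $\ffi$ is bounded}

The density of an unbounded weight is not $\tau$-measurable, so we calculate
with graphs. We regard $(x,y)\in\Nt^2$ as a column. For a closed operator $T$
affiliated with $\N$, with graph projection $P_T\in M_2(\N)$, let $G(T)$ be the
set of columns fixed by $P_T$. So $(x,y)\in G(T)$ means that $Tx\zeta=y\zeta$
for all $\zeta$ in a $\tau$-dense subspace. We say that a set of columns
\emph{generates} $T$ if $P_T$ is the smallest projection fixing all of them.
If a single column $(x,y)$ generates $T$, then $x\V$ is a core for $T$ for
every $\tau$-dense subspace $\V\subset\D(x)\cap\D(y)$. For densely defined $T$
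we have the following rules.
\begin{itemize}
\item[(G1)] $G(T)=(c_T,s_T)\Nt$, and this module is closed in the measure
topology. A generating set remains generating after right multiplication by an
element of $\Nt$ with dense range.
\item[(G2)] A subset $\mathcal X\subset G(T)$ generates $T$ if and only if
\[
G(T^*)=\{(x,y)\mid x^*y'=y^*x'\text{ for all }(x',y')\in\mathcal X\}.
\]
\item[(G3)] For $x\in\M$, there is a $y$ with $(x,y)\in G(B^{1/2})$ if and only
if $x^*\in\gn_\psi$. Then $y\in L^2$, and $y^*y$ is the density of
$\psi(x\dt x^*)$.
\end{itemize}
Indeed, if $T=v|T|$ and $(x,y)\in G(T)$, then $(x,y)=(c_T,s_T)(x+v^*y)$. Right
multiplication by an element with dense range does not change left supports.
The equations in (G2) say that $(-y,x)$ is annihilated by the smallest
projection fixing $\mathcal X$, whereas $(x,y)\in G(T^*)$ says that it is
annihilated by $P_T$. Rule (G3) follows from (H1) and (H3).

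\begin{lemma}\label{Hpsi}
Put $\Hh_\psi=\{x^*\xi\mid x\in\gn_\psi,\ \xi\in L^2\}$. A vector $\xi\in L^2$
belongs to $\Hh_\psi$ if and only if $(\xi,\eta)\in G(B^{1/2})$ for some
$\eta\in L^1$. In particular, $\Hh_\psi$ is a dense right $\M$-submodule of
$L^2$.
\end{lemma}

\begin{proof}
One direction follows from (G3) and (G1). For the other, put
$\rho=(\xi^*\xi+|\eta|)^{1/2}\in L^2$ and let $p$ be its support. Applying
(H3) to $\xi^*$ and $|\eta|^{1/2}$, we can write $\xi=x\rho$ and $\eta=y\rho$
with $x\in\M p$ and $y\in L^2p$. As $1-P_{B^{1/2}}$ annihilates $(x,y)\rho$,
it annihilates $(x,y)p=(x,y)$. So $x^*\in\gn_\psi$ by (G3). Density follows
from the semifiniteness of $\psi$.
\end{proof}

\begin{lemma}\label{gen}
Let $\M$ be $\sigma$-finite. There are nonsingular elements $b\in\M$,
$\xi\in L^2$ and $\eta\in L^1$ such that each of the columns $(b,\xi)$ and
$(\xi,\eta)$ generates $B^{1/2}$.
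\end{lemma}

\begin{proof}
Let $D$ be the density of a faithful normal state, and put
\[
g(z)=\frac1{\sqrt\pi}\int e^{-(t-z)^2}B^{it}D^{-it}\,dt\in\M .
\]
This function is entire, $\|g(z)\|\le e^{(\im z)^2}$ and
$B^{it}g(z)D^{-it}=g(z+t)$. By (\ref{cont}), the column
$\Gamma(z)=(g(z),g(z-i/2)D^{1/2})$ belongs to $G(B^{1/2})$.

Fix $z$ and consider the span of the vectors $g(z+r)\zeta$, with $r\in\R$ and
$\zeta\in\D(D^{1/2})$. If $\zeta'$ is orthogonal to it, the Gaussian
convolution of the bounded continuous function
$t\mapsto\langle B^{it}D^{-it}\zeta,\zeta'\rangle$ vanishes identically. Then
the function itself vanishes, and $t=0$ gives $\zeta'=0$. So the span is
dense. It is invariant under all $B^{it}$, and hence it is a core for
$B^{1/2}$. By continuity, the columns $\Gamma(z+r)$ with $r\in\mathbb Q$
generate $B^{1/2}$.

Enumerate the rationals as $(r_n)$ and put
\[
b_n=2^{-n}g(r_n),\qquad\xi_n=2^{-n}g(r_n-i/2)D^{1/2},\qquad
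\eta_n=2^{-n}g(r_n-i)D .
\]
Taking $z=0$ and $z=-i/2$, and using (G1), we see that both families
$(b_n,\xi_n)$ and $(\xi_n,\eta_n)$ generate $B^{1/2}$. In particular
$b=(\sum b_nb_n^*)^{1/2}$ is nonsingular. Write $b_n=bw_n$ with contractions
$w_n\in\M$. Then $b=\sum b_nw_n^*$, as one sees by multiplying with $b$ on the
right. Define $\xi=\sum\xi_nw_n^*$ and $\eta=\sum\eta_nw_n^*$. These series
converge in norm, so $(b,\xi)$ and $(\xi,\eta)$ belong to $G(B^{1/2})$. The
first entry of a column in $G(B^{1/2})$ determines the second, so
$\xi w_n=\xi_n$ and $\eta w_n=\eta_n$. Therefore both columns generate
$B^{1/2}$. Since $B^{1/2}$ is nonsingular, $\xi$ and $\eta$ have dense range
and the same right support as $b$.
\end{proof}

\begin{prop}\label{state}
Let $\ffi$ be bounded and put $\xi_0=A^{1/2}\in L^2$. The following are
equivalent.
\begin{enumerate}
\item Condition {\rm(R1)} holds for some strictly positive $a$ affiliated with
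$\M$.
\item Condition {\rm(R1)} holds for some nonsingular normal $a$ affiliated
with $\M$.
\item The right ideal $\gr=\{x\in\M\mid\xi_0x\in\Hh_\psi\}$ is
$\sigma$-weakly dense in $\M$.
\end{enumerate}
If these conditions hold, and $B^{1/2}$ is generated by a column $(\xi,\eta)$
with $\xi\in\xi_0\M$, then $\psi=\ffi_\delta$ for some $\delta$.
\end{prop}

\begin{proof}
Clearly i) implies ii). Assume ii), and put $c=c_a$, $s=s_a$. Then
$\psi(c^2)=\ffi(ss^*)<\infty$. By (G3) there is a $y\in L^2$ with
$(c,y)\in G(B^{1/2})$ and $|y|=|\xi_0s|$. As $\xi_0s$ has dense range,
$y=v\xi_0s$ for an isometry $v\in\M$. Hence $(c,\xi_0s)$ generates a closed
operator $S$ with $vS\subset B^{1/2}$. This operator is nonsingular and
$\theta_r(S)=e^{-r/2}S$, so $SS^*$ is the density of a n.s.f.\ weight $\chi$.

Let $x\in\gn_\chi^*$. By (G3), applied to $\chi$, there is a $y'\in L^2$ with
$(x,y')\in G(S^*)$. Now (G2) gives $s^*\xi_0x=cy'$. Because $a$ is normal,
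$s=w(1-c)$ for a unitary $w\in\M$ commuting with $c$. It follows that
\[
\xi_0x=c(\xi_0x+wy')\in\Hh_\psi .
\]
So $\gn_\chi^*\subset\gr$, and iii) holds.

Assume iii). The set
\[
\{(x,y)\in\Nt^2\mid(\xi_0x,y)\in G(B^{1/2})\}
\]
is the right annihilator of
$(1-P_{B^{1/2}})\operatorname{diag}(\xi_0,1)\in M_2(\Nt)$. So it is the set of
columns fixed by a projection in $M_2(\N)$. For its elements, $x=0$ if and
only if $y=0$. Therefore it equals $G(T)$ for a closed injective operator $T$
affiliated with $\N$. By iii) and lemma~\ref{Hpsi}, $T$ is densely defined. The
set is invariant under $(x,y)\mapsto(\theta_r(x),e^r\theta_r(y))$, so
$\theta_r(T)=e^{-r}T$. Hence $T=v|T|$ with an isometry $v\in\M$.

The columns $(\xi_0x,y)$ with $(x,y)\in G(|T|)$ generate a closed operator $S$
with $vS\subset B^{1/2}$. It is nonsingular and $\theta_r(S)=e^{-r/2}S$. We
claim that
\begin{align}
(\xi_0x,y)\in G(S)&\iff(x,y)\in G(|T|),\label{one}\\
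(x,y)\in G(S^*)&\iff(x,\xi_0y)\in G(|T|).\label{two}
\end{align}
If $(\xi_0x,y)\in G(S)$, then $(\xi_0x,vy)\in G(B^{1/2})$, so
$(x,vy)\in G(T)$. This proves (\ref{one}). By (G2), both sides of (\ref{two})
say that $x^*y'=y^*\xi_0x'$ for all $(x',y')\in G(|T|)$.

Consider the $\theta$-invariant set
$\mathcal Y=\{(\xi_0x,y)\mid(x,y)\in G(S^*)\}$. By (G1) it equals
$(\xi_0x_0,y_0)\Nt$, where $x_0=c_{S^*}$ and $y_0=s_{S^*}$ are nonsingular. By
(\ref{two}) we have $(\xi_0x_0)^*y_0\ge0$. So $\xi_0x_0\zeta\mapsto y_0\zeta$
is a densely defined, positive symmetric operator with dense range. Its
closure is generated by $\mathcal Y$, so its graph projection lies in
$M_2(\N)^\theta=M_2(\M)$. Its Friedrichs extension $h$ is therefore strictly
positive and affiliated with $\M$, and $\mathcal Y\subset G(h)$.

Put $c=c_h$ and $s=s_h$. By (G2), applied to $h=h^*$,
\begin{equation}\label{three}
(\xi_0x,y)\in G(h)\iff x^*\xi_0s=y^*c .
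\end{equation}
So the equation on the right holds for all $(x,y)\in G(S^*)$, and (G2), applied
to $S^*$, gives $(c,\xi_0s)\in G(S)$. Thus $(c,v\xi_0s)\in G(B^{1/2})$. By
(G3), the density of $\psi(c\dt c)$ is $sAs$. This proves i).

We next show that $(c,\xi_0s)$ generates $S$. Suppose that $x^*\xi_0s=y^*c$.
By (\ref{three}) and (G1), $(\xi_0x,y)=(c,s)z$ for some $z\in\Nt$. Hence
$(\xi_0x,\xi_0y)=(c,\xi_0s)z\in G(S)$. Now (\ref{one}) and (\ref{two}) give
$(x,y)\in G(S^*)$, which is what (G2) requires.

Finally, let $(\xi_0x,\eta)$ generate $B^{1/2}$. Then $(x,\eta)\in G(T)$, so
$(\xi_0x,\eta)\in G(vS)$ and $vS=B^{1/2}$. Therefore $(c,v\xi_0s)$ generates
$B^{1/2}$. Also $(c,s)$ generates $h$, and $(s,\xi_0s)=(1,\xi_0)s$ generates
$A^{1/2}$. With $\V=\D(\xi_0s)$, the space $c\V$ is thus a core for $B^{1/2}$
and for $h$, and $hc\V=s\V$ is a core for $A^{1/2}$. So (S2) holds and
$\psi=\ffi_{h^2}$.
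\end{proof}

If $\psi$ is bounded as well, then $\gr=\M$ and $(\xi_0,B^{1/2}\xi_0)$
generates $B^{1/2}$. This recovers the theorem of Takesaki for two faithful
functionals.

\section{Four Radon-Nikodym theorems}

\begin{theorem}\label{thcomm}
Let $\ffi$ and $\psi$ be n.s.f.\ weights on a von Neumann algebra $\M$. The
following are equivalent.
\begin{enumerate}
\item The unitaries $[D\psi:D\ffi]_t$, $t\in\R$, commute with each other.
\item We have $\psi=\ffi_\delta$ for a strictly positive operator $\delta$,
affiliated with $\M$ and strongly commuting with $\sigma_t^\ffi(\delta)$ for
all $t\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{abelian} shows that i) implies ii). Assume ii). The operators
$\sigma_t^\ffi(\delta)$ generate an abelian, $\sigma^\ffi$-invariant von
Neumann algebra $\A$. Together with the $A^{it}$ it generates the subalgebra
$\N_0=\A\rtimes_{\sigma^\ffi}\R$ of $\N$, and $\N_0\cap\M=\N_0^\theta=\A$.
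Apply proposition~\ref{formula} with $a=\delta^{1/2}$. The density
$|A^{1/2}a_n|^2$ of $\psi_n$ is affiliated with $\N_0$. So
$[D\psi_n:D\ffi]_t\in\A$, and in the limit $[D\psi:D\ffi]_t\in\A$.
\end{proof}

From here on we make no assumption on the cocycle.

\begin{theorem}\label{thinner}
Let $\ffi$ and $\psi$ be arbitrary n.s.f.\ weights on a von Neumann algebra
$\M$. There is a nonsingular operator $a$ affiliated with $\M$ such that
$\psi=\ffi(a\dt a^*)$. Equivalently, $\psi=\ffi_\delta(v\dt v^*)$ for a
strictly positive $\delta$ affiliated with $\M$ and a unitary $v\in\M$.
\end{theorem}

\begin{proof}
The two statements are equivalent by (\ref{sym}). By lemma~\ref{sums} we may
assume that $\M$ is $\sigma$-finite. Apply lemma~\ref{gen} to obtain
$(b_1,\xi_1,\eta_1)$ for $A^{1/2}$ and $(b_2,\xi_2,\eta_2)$ for $B^{1/2}$.

The operators $\xi_j^*\xi_j$ are densities of faithful normal positive
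functionals. Proposition~\ref{state}, applied to these functionals, gives
nonsingular $z_1,z_2\in\M$ with $|\xi_1z_1|=|\xi_2z_2|$, namely the elements
$s$ and $c$ of (R1). Multiply the $j$-th triple on the right by $z_j$. By (G1)
the conclusions of lemma~\ref{gen} remain valid, and now
\[
\xi_1=w\xi_2\quad\text{for a unitary }w\in\M .
\]
Since $A^{1/2}$ and $B^{1/2}$ are selfadjoint, (G2) gives
\[
\eta_1^*b_1=\xi_1^*\xi_1=\xi_2^*\xi_2=\eta_2^*b_2 .
\]
Let $Q\in M_2(\M)$ be the range projection of the column $(b_2,b_1)$. By the
last identity, $Q$ annihilates the column $(\eta_2,-\eta_1)$. Let $\V$ be the
intersection of the domains of $\xi_1,\xi_2,\eta_1,\eta_2$, which is
$\tau$-dense. For $(\zeta_2,\zeta_1)$ in the range of $Q$ we get
\begin{equation}\label{pair}
\langle\zeta_2,\eta_2\rho\rangle=\langle\zeta_1,\eta_1\rho\rangle
\quad\text{for all }\rho\in\V .
\end{equation}
Both $\eta_j\V$ are dense, so $\zeta_2=0$ if and only if $\zeta_1=0$. Both
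$b_j$ have dense range. Hence the range of $Q$ is the graph of a nonsingular
operator $a$ affiliated with $\M$, and $ab_2=b_1$.

Let $\zeta\in\D(a)\cap\D(B^{1/2})$. By (\ref{pair}), for all $\rho\in\V$,
\[
\langle a\zeta,A^{1/2}\xi_1\rho\rangle
=\langle\zeta,B^{1/2}\xi_2\rho\rangle
=\langle wB^{1/2}\zeta,\xi_1\rho\rangle .
\]
As $\xi_1\V$ is a core for $A^{1/2}$, we obtain $a\zeta\in\D(A^{1/2})$ and
$A^{1/2}a\zeta=wB^{1/2}\zeta$. Using the core $\xi_2\V$ for $B^{1/2}$ in the
same way, we see that $a\zeta\in\D(A^{1/2})$ implies $\zeta\in\D(B^{1/2})$.
This proves (S1). Finally, $b_2\V$ is a core for $a$ and for $B^{1/2}$, and
$ab_2\V=b_1\V$ is a core for $A^{1/2}$. This proves (S2).
\end{proof}

The unitary can be traded for a second positive operator.

\begin{theorem}\label{thtwo}
Let $\M$ be a von Neumann algebra.
\begin{enumerate}
\item If $\M$ is $\sigma$-finite and $\psi_1,\psi_2,\dots$ are n.s.f.\ weights
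on $\M$, there is a faithful normal state $\chi$ such that every $\psi_j$ is of
the form $\chi_{\delta_j}$.
\item For arbitrary n.s.f.\ weights $\ffi$ and $\psi$ on $\M$, there are
strictly positive operators $\delta_1,\delta_2$ affiliated with $\M$ such that
$\psi=(\ffi_{\delta_1})_{\delta_2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) By lemma~\ref{gen}, choose columns $(\xi_j,\eta_j)$ generating
$D_{\psi_j}^{1/2}$, with $\xi_j\in L^2$ nonsingular. We scale them so that
$\sum_j\|\xi_j\|^2<\infty$. We build a countable family $\Xi$ in $L^2$ in
stages, starting with the $\xi_j$. For every vector $\xi$ of the $n$-th stage
and all $j,m\ge1$, we put into the next stage a vector $\xi'$ such that
\[
\xi+\xi'/m\in\Hh_{\psi_j}.
\]
Since $\Hh_{\psi_j}$ is dense, $\xi'$ can be chosen with arbitrarily small
norm. So we can arrange that $\sum_{\xi\in\Xi}\|\xi\|^2$ is finite, and after a
common rescaling that it equals $1$. Then $\sum_{\xi\in\Xi}\xi\xi^*$ is the
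density of a faithful normal state $\chi$. Let $\xi_0$ be its square root.

By (H3), $\xi=\xi_0w_\xi$ with contractions $w_\xi\in\M$. As $\xi_0$ is
nonsingular, $\sum_\xi w_\xi w_\xi^*=1$. The right ideal
$\gr_j=\{x\in\M\mid\xi_0x\in\Hh_{\psi_j}\}$ contains the elements
$w_\xi+w_{\xi'}/m$ constructed for $j$. So its norm closure contains every
$w_\xi$, and its $\sigma$-weak closure contains $1$. Moreover
$\xi_j\in\xi_0\M$. Proposition~\ref{state} gives $\psi_j=\chi_{\delta_j}$.

ii) Take projections $p_j$ as in lemma~\ref{sums}, with $\A=\M$. Apply i) to
the restrictions of $\ffi$ and $\psi$ to $p_j\M p_j$, and call the resulting
state $\chi_j$. The weight $\chi=\sum_j\chi_j(p_j\dt p_j)$ is n.s.f., and its
modular group fixes the $p_j$. By lemma~\ref{sums} we can write
$\ffi=\chi_{\delta_1^{-1}}$ and $\psi=\chi_{\delta_2}$. By (\ref{sym}),
$\chi=\ffi_{\delta_1}$.
\end{proof}

The last theorem shows that one positive operator is not enough. The failure
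already occurs in (R1), so it is not caused by the core conditions.

\begin{theorem}\label{thsharp}
Let $\ffi$ be a faithful normal state on a von Neumann algebra $\M$. The
following are equivalent.
\begin{enumerate}
\item The algebra $\M$ is finite.
\item Every n.s.f.\ weight on $\M$ is of the form $\ffi_\delta$.
\item For every n.s.f.\ weight $\psi$, condition {\rm(R1)} holds for some
nonsingular normal operator $a$ affiliated with $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume i), and let $d$ and $d'$ be the derivatives of $\ffi$ and $\psi$ with
respect to a faithful normal tracial state. In the $*$-algebra of operators
affiliated with $\M$, the geometric mean
\[
h=d^{-1/2}(d^{1/2}d'd^{1/2})^{1/2}d^{-1/2}
\]
satisfies $hdh=d'$. So $c_hd'c_h=s_hds_h$, which gives (R1) and the
semifiniteness in (R2). For $x\in\gn_\psi$ there are projections
$p_n\uparrow1$ such that $p_nxc_h^{-1}$ is bounded. Then $p_nx\in\M c_h$ and
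$\Lambda_\psi(p_nx)\to\Lambda_\psi(x)$. The other core condition is proved in
the same way, so ii) holds. Clearly ii) implies iii).

Suppose that $\M$ is not finite. We construct a weight for which
condition~iii) of proposition~\ref{state} fails. That condition passes to
direct summands, so we may assume that $\M$ is properly infinite. Write
$\M=\M_0\mathbin{\bar\otimes}B(\ell^2)$ and, as a left module,
$L^2=\Hh_0\otimes\ell^2$, with $\Hh_0$ a multiple of the standard space of
$\M_0$. Expand $\xi_0=A^{1/2}$ along the basis of $\ell^2$, with coefficients
$\zeta_n\in\Hh_0$. Choose $k_n>0$ tending to $0$ so slowly that
$\sum k_n^{-2}\|\zeta_n\|^2<\infty$, and put $K=\operatorname{diag}(k_n)$. Then
\begin{equation}\label{range}
\xi_0\M\subset(1\otimes K)L^2 .
\end{equation}
By a theorem of von Neumann \cite[Theorem 3.6]{FW}, a nonclosed operator range
in a separable Hilbert space meets some unitary image of itself only in $0$.
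So there is a unitary conjugate $K'$ of $K$ with $K\ell^2\cap K'\ell^2=\{0\}$.
Let $(f_n)$ be an orthonormal basis with $K'f_n=k_nf_n$, and let $\chi$ be a
faithful normal state on $\M_0$. Define the n.s.f.\ weight
\[
\psi(x)=\sum_nk_n^{-2}\chi(x_{nn}),
\]
where the entries $x_{nn}\in\M_0$ are taken with respect to $(f_n)$.

The vectors $\rho\in\Hh_0$ for which $\|y\rho\|^2\le C_\rho\,\chi(y^*y)$ holds
for some constant $C_\rho$ and all $y\in\M_0$ are dense. For such a $\rho$,
let $R_\rho:L^2\to\ell^2$ be the adjoint of $f\mapsto\rho\otimes f$. If
$x\in\gn_\psi$ and $\xi\in L^2$, then
\[
\sum_nk_n^{-2}|\langle R_\rho x^*\xi,f_n\rangle|^2
\le\|\xi\|^2\sum_nk_n^{-2}\|x(\rho\otimes f_n)\|^2
\le C_\rho\|\xi\|^2\psi(x^*x).
\]
So $R_\rho\Hh_\psi\subset K'\ell^2$, while $R_\rho(\xi_0\M)\subset K\ell^2$ by
(\ref{range}). Hence every $R_\rho$ vanishes on $\xi_0\M\cap\Hh_\psi$. This
intersection is therefore $\{0\}$, and $\gr=\{0\}$.
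\end{proof}

The proof of i) $\Rightarrow$ ii) did not use that $\ffi$ is bounded. So a
$\sigma$-finite von Neumann algebra is finite exactly when all its pairs of
n.s.f.\ weights are related by a single $\delta$. We do not have an intrinsic
description of all pairs of unbounded weights for which one $\delta$ suffices.

We end with two examples. Let $\M=B(L^2(\R))$ and
$\ffi=\operatorname{Tr}(H\dt)$, where $(H^{it}f)(\omega)=f(\omega+t)$. Then
$\sigma^\ffi$ acts on $L^\infty(\R)$ by translation. For a bounded real Borel
function $g$, put $\psi=\ffi(e^{ig}\dt e^{-ig})$. Its cocycle is
$u_t=e^{i\gamma(t,\dt)}$ with $\gamma(t,\omega)=g(\omega+t)-g(\omega)$, so
theorem~\ref{thcomm} applies.

Take first $g=\sin$. For the cocycles of \cite{V}, the unitary
$u_t^*\sigma_r^\ffi(u_t)=\lambda^{irt}$ is fixed by $\sigma^\ffi$. Here
$u_\pi^*\sigma_\pi^\ffi(u_\pi)=e^{4i\sin}$ is not. So theorem~\ref{thcomm}
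covers strictly more pairs than \cite{V}.

Take next $g=-2\pi1_{[0,\infty)}$, so that $\psi=\ffi$. The construction of
proposition~\ref{abelian}, carried out in $L^\infty(\R)$ with this $\gamma$,
gives
\[
\ell(\omega)=-2\pi\int_{|\omega|}^\infty\frac{dt}{\sinh\pi t}
=2\log\tanh\frac{\pi|\omega|}2 .
\]
Hence $\ffi_\delta=\ffi$ for $\delta(\omega)=\tanh^4(\pi\omega/2)$. Without the
relative invariance imposed in \cite{V}, the derivative is therefore not
unique, even in theorem~\ref{thcomm}.

\end{document}
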